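# MIMO Broadcast Channel with Many Receivers: Degrees of Freedom with Common, Private and Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian multi-antenna broadcast channel with any number of receivers. Each message is intended for a group of receivers, and any two groups are nested or disjoint. This covers common and private messages, degraded message sets and the finite-state compound channel. Our main result characterizes the degrees of freedom region for all antenna numbers and almost all channel matrices, with or without confidentiality between receivers. The region is a computable rational polytope. The converse extracts a family of flags of subspaces from an arbitrary code, and the coding scheme turns these flags into polynomial matrices and aligns interference in their coefficients. We evaluate the region for common and private messages and for the symmetric compound channel. We also consider an external eavesdropper whose channel is unknown apart from its rank. Using alignment over a division ring, we obtain the secrecy degrees of freedom region for any number of receivers under a condition on the antenna numbers.

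## I. Introduction

The capacity region of the Gaussian MIMO broadcast channel is known when all messages are private [1]. With an additional common message it is known for two receivers [2], and the corresponding degrees of freedom (d.o.f.) region is given by the cut-set bounds [3]. He, Khisti and Yener [4] showed that cut-set bounds remain tight for two receivers in the presence of an unknown eavesdropper of bounded rank, a model introduced in [5]. Their proof diagonalizes the two channel matrices simultaneously. They observed that for more receivers the d.o.f. region with common and private messages is open even without secrecy, and that the compound broadcast channel is an instance of this problem.

The closest earlier results concern the compound channel [6] with $M$ transmit antennas and $G$ single-antenna users. If every user has at least $M$ channel states, the sum d.o.f. is $GM/(M+G-1)$ [7], [8]. For two such users with mutually confidential messages and real coefficients, Khisti [9] placed the sum between $2(M-1)/(M+1)$ and $2(M-1)/M$; see also [10]. To our knowledge, no general characterization was available with fewer states, with multi-antenna receivers, or with several layers of common messages.

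In this paper we determine the d.o.f. region of every hierarchical message set, for almost every channel. The converse assigns to each direction of the signal space an entropy *level* between $0$ and $1$. The coding scheme uses these levels as the degrees of polynomial matrices, and writes the constant channel as the value of such matrices at one point. A max-flow theorem for polynomial matrices shows that the scheme works under exactly the inequalities given by the converse.

We then return to the unknown eavesdropper of [4]. Ordinary alignment is unsuitable here, since it lowers the entropy of the interference along individual directions on which the eavesdropper may listen. We align over the ring generated by square blocks of the channel matrices instead. Every nonzero element of this ring is an invertible matrix, which removes those directions.

Several ingredients are borrowed. Monomial alignment is due to Cadambe and Jafar [11], and its constant-channel form to Motahari et al. [12]. Our flags are Harder–Narasimhan filtrations [13], and the dimension count in Section VI follows Schofield's treatment of general quiver representations [14]. Division algebras are used to guarantee full rank in space-time coding [15], and rank-metric codes play a similar role in secure network coding [16].

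Section II gives the model and Section III the results. Section IV develops the common tools, Sections V–VIII contain the proofs, and Section IX concludes. We do not treat groups that overlap without being nested. Our result on the unknown eavesdropper is tight only under the antenna condition stated in Theorem 4.

## II. System Model

The transmitter has $M$ antennas. Receiver $i\in\{1,\dots,K\}$ has $N_i\le M$ antennas and observes
$$Y_i(t)=H_iX(t)+Z_i(t),\qquad t=1,\dots,L .$$
The complex matrices $H_i$ are fixed and known to all terminals. The noise is standard complex Gaussian, and the average input power is at most $P$. Subspaces of $\mathbb C^M$ always consist of row vectors, and $R_i$ is the row space of $H_i$. We call $H=(H_i)$ *generic* if its entries are algebraically independent over $\mathbb Q$. Almost every $H$ is generic.

**Messages.** We are given a tree with root $o$. Each node $v\neq o$ has a parent $v^-$ and carries a message $W_v$. The messages are independent uniform bit strings, and the encoder may be stochastic.

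Receiver $i$ is attached as an additional leaf to a node $i^-$. Write $W_{[u]}$ for the messages on the path from $o$ to $u$. Receiver $i$ must decode $W_{[i]}$, and every message is wanted by some receiver. Any family of pairwise nested or disjoint groups has this form. In a compound channel, the states of one user are the receivers of one group.

**Confidentiality.** We allow any list of constraints $(i,\mathcal S)$, where $\mathcal S$ is a subtree containing $o$ and $i^-$. The leakage of such a constraint is $I(W_{\mathcal S\setminus[i]};Y_i^L)$. *Mutual privacy* means that the constraint is imposed at every receiver with $\mathcal S$ the whole tree.

**Unknown eavesdropper.** In Theorem 4 only, there is a noiseless eavesdropper who observes $\tilde Y(t)=\tilde HX(t)$. Its leakage is the supremum of $I((W_v)_v;\tilde Y^L)$ over all $\tilde H$ of rank at most $N_E$.

A vector $d=(d_v)\ge0$ is *achievable* if, for every $\epsilon>0$ and all large $P$, there are codes with $L\to\infty$ that have rates $(d_v-\epsilon)^+\log P$, vanishing error probability, and all leakages at most $\epsilon L\log P$. As in [4], secrecy thus means that the pre-log of the leakage vanishes. The set of achievable vectors is the d.o.f. region. It is closed and convex. It is also closed under lowering coordinates, since surplus message bits can serve as local randomness.

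## III. Main Results

Put $R_u=\mathbb C^M$ for the root and the message nodes. A *flag* on $R_u$ is an increasing, right-continuous family of subspaces $A_u(t)$, $t\in\mathbb R$, equal to $0$ for $t<0$ and to $R_u$ for $t\ge1$. Its *levels* $\lambda$ are the points at which the dimension jumps, counted with multiplicity. Define
$$h_u(t)=\sum_{\lambda\le t}\lambda,\qquad \bar h_u(t)=\sum_{\lambda>t}(1-\lambda).$$
A family of flags, one for each node and each receiver, is *nested* if for all message nodes $v$, receivers $i$ and all $t$,
$$A_{v^-}(t)\subseteq A_v(t),\qquad A_i(t)\subseteq A_{i^-}(t).\tag{1}$$

We use two kinds of inequalities. Given $(i,\mathcal S)$, place a real threshold $t_v$ on each edge $(v^-,v)$ of $\mathcal S$, and a threshold $t_i$ on the edge $(i^-,i)$. Let $t_u^*$ be the largest threshold on an edge at $u$. The *encoding inequalities* are
$$\sum_{v\in\mathcal S\setminus o}h_{v^-}(t_v)+h_i(t_i)\le\sum_{u\in\mathcal S}h_u(t_u^*).\tag{2}$$
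They are required for each confidentiality constraint. They are also required for the whole tree, with the receiver's edge and term omitted.

For each receiver $i$ with path $o=v_0,v_1,\dots,v_k=i^-$, $k\ge1$, the *decoding inequalities* are
$$\sum_{l=1}^k\bar h_{v_l}(t_l)\le\bar h_o(t_1)+\sum_{l=1}^{k-1}\bar h_{v_l}\big(\min(t_l,t_{l+1})\big)+\bar h_i(t_k).\tag{3}$$

**Theorem 1.** *For almost every $H$, the d.o.f. region consists of the vectors*
$$d_v=h_{v^-}(1)-h_v(1)\tag{4}$$
*obtained from nested flags that satisfy (2) and (3) for all thresholds. The region is a rational polytope, computable from the tree, the confidentiality constraints and the antenna numbers. The converse holds for every $H$.*

Only the position of a threshold among the levels matters, so (2) and (3) are finite lists. In the two standard models the description simplifies.

**Theorem 2.** *Let $W_0$ be common to all receivers and $W_i$ private to receiver $i$, with no secrecy constraint. For almost every $H$ the d.o.f. region consists of all $d\geq0$ with*
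$$d_0+d_i\le N_i\quad(1\le i\le K),\qquad \beta(d_0)+\sum_{i=1}^Kd_i\le M .$$
*Here $\beta(d_0)$ is the minimum of $\mathbb E\dim A$ over random subspaces $A$ such that $\mathbb E\dim(A\cap R_i)\ge d_0$ for all $i$.*

Only finitely many vectors of intersection dimensions occur, so $\beta$ is the value of a linear program. If all $N_i=N$ and $K\ge M/\gcd(M,N)$, then $\beta(d_0)=Md_0/N$. For $N<M$, each common d.o.f. therefore costs $M/N$ transmit dimensions, whereas the cut-set bound charges one.

Next consider $G\ge2$ groups of $J$ single-antenna receivers, with one message per group and $GJ\ge M\ge2$. Let $V_g$ be the span of the channel vectors of group $g$, and put
$$k_g(A)=\dim\big((V_g+A)/A\big),\qquad \kappa=\max_{A\ne\mathbb C^M}\frac{G\,\operatorname{codim}A}{\sum_gk_g(A)} .$$

**Theorem 3.** *For almost every $H$ the sum d.o.f. of this compound channel is*
$$\frac{GM}{M+G-\kappa}\ \text{ without secrecy},\qquad \frac{G(M-1)}{M+G-1-\kappa}\ \text{ with mutual privacy}.$$
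*If $J\ge M$ then $\kappa=1$. If $J<M$ and $G\ge M/\gcd(M,J)$ then $\kappa=M/J$.*

For $J\ge M$ the first formula is the result of [7], [8]. For $J\geq M$ and $G=2$ the second meets the upper bound of [9]. As an example with few states, $M=4$, $J=2$, $G=3$ gives $12/5$ without secrecy.

**Theorem 4.** *Consider the messages of Theorem 2 and an unknown eavesdropper. Let $N=\min_iN_i$, assume $N_E<N<M$, and put $p=\lceil M/N\rceil$. For almost every $H$, every $d\ge0$ with*
$$d_0+d_i\le N_i-N_E\quad(1\le i\le K),\qquad p\,d_0+\sum_{i=1}^Kd_i\le M-N_E\tag{5}$$
*is achievable, even if $\tilde H$ varies arbitrarily in time. If at least $p$ receivers have $N$ antennas and $pN-M\le N_E$, then (5) is the secrecy d.o.f. region.*

The condition $pN-M\le N_E$ holds whenever $N$ divides $M$. It holds for every $M$ when $N_E=N-1$. For instance, with two-antenna receivers and a one-antenna eavesdropper, the region is determined for all $M\ge3$ and all $K\ge M/2$.

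## IV. Level Decomposition and Polynomial Matrices

### A. The levels of a code

Let $d$ be achievable. Choose a sequence of codes with $\epsilon\to0$, $P\to\infty$, $L\to\infty$ and vanishing error probability.

For a subspace $A$, fix a matrix with row space $A$, apply it to each $X(t)$, and round to Gaussian integers. We denote the resulting random variable by $A$ as well. For finitely many such variables and messages, let $\mathsf H$ be the limit of their joint entropy divided by $L\log P$, taken along a fixed non-principal ultrafilter. Define $\mathsf I$ accordingly. All Shannon inequalities pass to the limit.

A vector of $mL$ Gaussian integers with average second moment $\sigma^2$ has entropy at most $mL\log(1+\sigma^2)+O(L)$. Hence $\mathsf H(A)\le\dim A$, and rounding errors are negligible. In the limit, a subspace therefore determines each of its subspaces, and the pair $(A,A')$ is equivalent to $A+A'$.

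Both $H(R_i\mid Y_i^L)$ and $I(X^L;Y_i^L\mid R_i)$ are $O(L)$, so $R_i$ can replace $Y_i^L$ in the decoding and leakage conditions. In particular $\mathsf H(W_v)=d_v$ and $\mathsf H(W_{[i]}\mid R_i)=0$.

For collections of messages $W\subseteq W'$, conditioning gives
$$\mathsf H(A+A'\mid W')-\mathsf H(A'\mid W')\le\mathsf H(A\mid W)-\mathsf H(A\cap A'\mid W).\tag{6}$$
The *deficiency* $\Delta_u(A)=\dim A-\mathsf H(A\mid W_{[u]})$ is nonnegative, increasing and supermodular in $A$.

**Lemma 1.** *The function $\mathsf H(A\mid W_{[u]})-t\dim A$ on subspaces $A\subseteq R_u$ has a largest minimizer $A_u(t)$. These minimizers form nested flags, and*
$$\mathsf H(A_u(t)\mid W_{[u]})=h_u(t),\qquad \Delta_u(R_u)-\Delta_u(A_u(t))=\bar h_u(t).\tag{7}$$

*Proof.* The function is submodular by (6). Let $k$ be the largest dimension in which its infimum is approached. The sum of two distinct near-minimizers of dimension $k$ would be a near-minimizer of larger dimension. So all sufficiently good near-minimizers of dimension $k$ coincide, and the infimum is attained. Sums of minimizers are minimizers, so there is a largest one.

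Let $A$ be a minimizer for the data $(t,W,R)$. Let $A'$ be the largest minimizer for $(t',W',R')$, where $t\le t'$, $W\subseteq W'$ and $R\subseteq R'$. The right side of (6) is at most $t\dim(A/A\cap A')$. Hence $A+A'$ is a minimizer for the primed data, and $A\subseteq A'$. This proves monotonicity in $t$ and (1). The minimizer is $0$ for $t<0$. It is $R_u$ for $t\ge1$ because $\Delta_u$ is increasing.

The minimum value is piecewise linear in $t$, with right derivative $-\dim A_u(t)$. It therefore equals $-\sum_\lambda(t-\lambda)^+$, which gives (7). ∎

### B. A max-flow theorem for polynomial matrices

Let $\mathcal P_a$ be the space of polynomials in $z$ of degree less than $a$. For a vector $a$ of nonnegative integers, put $\mathcal P(a)=\bigoplus_j\mathcal P_{a_j}$.

A polynomial matrix is *admissible from $a$ to $b$* if its $(k,j)$ entry has degree at most $b_k-a_j$, and is zero when $b_k<a_j$. Such a matrix maps $\mathcal P(a)$ to $\mathcal P(b)$. Acting on row vectors, it maps $\mathcal P(n-b)$ to $\mathcal P(n-a)$. Its *leading matrix* consists of the coefficients of $z^{b_k-a_j}$. Leading matrices multiply under composition.

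**Lemma 2.** *Consider a bipartite graph with sources of capacities $a_j$ and sinks of capacities $b_k$, where $a_j\le b_k$ on every edge. Take an admissible matrix with generic entries on the edges and zeros elsewhere. Its rank as a map $\mathcal P(a)\to\mathcal P(b)$ is at least the maximum flow. In particular, the map is onto if every set of sinks has capacity at most that of its neighbours.*

*Proof.* It suffices to exhibit one matrix of this rank. By cancelling cycles, choose an integer maximum flow $(f_{jk})$ supported on a forest. We construct finite subsets of $\mathbb C$ such that, on each forest edge,
$$I_{jk}\subseteq I_j\subseteq I_k,\qquad |I_{jk}|=f_{jk},\quad|I_j|=a_j,\quad|I_k|=b_k,$$
and such that the edge sets at each vertex are disjoint.

Root each tree and work downwards. Once the set of a vertex and that of its parent edge are fixed, the capacity constraint leaves room for disjoint sets on its child edges. For a child source choose $I_j$ between $I_{jk}$ and $I_k$. For a child sink choose any $I_k\supseteq I_j$ of the right size.

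Put $\prod_{\zeta\in I_k\setminus I_j}(z-\zeta)$ on each forest edge and zero elsewhere. Dividing by $\prod_{\zeta\in I}(z-\zeta)$ and taking partial fractions identifies $\mathcal P_{|I|}$ with $\mathbb C^I$. Each nonzero entry then becomes the inclusion $\mathbb C^{I_j}\to\mathbb C^{I_k}$.

The map is thus a direct sum, over $\zeta$, of biadjacency matrices of forests. The edges with $\zeta\in I_{jk}$ form a matching. A forest has at most one perfect matching, so the corresponding minor is $\pm1$. Summing over $\zeta$ gives rank at least $\sum f_{jk}$. The last assertion follows from the max-flow min-cut theorem. ∎

### C. Diophantine parameters

Call $\theta\in\mathbb C^r$ *Diophantine* if, for every finite set of $D$ monomials containing $1$, there is $c>0$ with the following property. Every nonzero integer combination of these monomials, with coefficients bounded by $Q$, has modulus at least $cQ^{-D/2}$ at $\theta$. The coordinates of such a point are algebraically independent.

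Kleinbock [17, Thm. 1.1] proved that if $1,f_1,\dots,f_n$ are holomorphic and linearly independent over $\mathbb R$, then for almost every $\theta$ and every $w>(n-1)/2$, the inequality $|q_0+\sum_k q_kf_k(\theta)|\le(\max_{k\ge1}|q_k|)^{-w}$ has finitely many integer solutions with $(q_1,\dots,q_n)\neq0$. Hence almost every $\theta$ is Diophantine.

**Lemma 3.** *If $\Psi$ is a dominant rational map from $\mathbb C^r$ to the space of channels, then almost every $H$ equals $\Psi(\theta)$ for a Diophantine $\theta$.*

*Proof.* The map is a submersion on a nonempty Zariski open set, whose image has full measure. On each of countably many charts it is a coordinate projection. Apply Fubini's theorem on each chart. ∎

## V. Proof of Theorem 1

### A. A motivating example

Take $M=2$ and two large groups of single-antenna receivers with mutual privacy. We transmit the value at $z$ of a vector $y\in\mathcal P_3^2$, which has six coefficients.

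Let $\Phi_g$ be a generic $2\times2$ matrix of degree one. Write $y=b_g+\Phi_gy_g$, where $y_g\in\mathcal P_2^2$ and $b_g$ lies in a fixed two-dimensional complement of $\Phi_g\mathcal P_2^2$. The message of group $g$ is $b_g$.

Write the channel of receiver $i$ in group $g$ as $B_i\Phi_g(z)^{-1}$, with $B_i$ constant. After multiplying by $\det\Phi_g(z)$, the receiver sees a cubic in $z$. Its four coefficients are equivalent to $b_g$ and $B_iy_g$. The six linear forms in $(b_1,b_2,B_iy_g)$ are independent, so the other message stays hidden. Alignment lets each coefficient carry $1/4$ d.o.f., and each group obtains $1/2$.

### B. Achievability

Suppose nested flags satisfying (2) and (3) exist for a generic $H$.

**Step 1: integer levels.** The existence of nested flags depends only on the ordering of the levels, ties included. For a fixed ordering, (2) and (3) are rational linear inequalities. We may therefore assume that the levels are rational.

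We may also multiply all levels by a rational $1-\epsilon$. Inequality (2) is homogeneous. Inequality (3) becomes $1-\epsilon$ times itself plus $\epsilon$ times the version in which every $1-\lambda$ is replaced by $1$. That version holds because $A_{v_{l-1}}(t_l)\subseteq A_{v_l}(t_l)$.

Thus the levels of $u$ form a vector $a_u/n$, where the entries of $a_u$ are integers in $[0,n-1]$.

**Step 2: a polynomial model of the channel.** Let $\Phi_v$ be admissible from $a_v$ to $a_{v^-}$, and let $B_i$ be admissible from $a_{i^-}$ to $a_i$. Put $\Pi_o=I$ and $\Pi_v=\Pi_{v^-}\Phi_v$. Consider the parametrization
$$H_i=S_i\,B_i(z)\,\Pi_{i^-}(z)^{-1}\,T\tag{8}$$
by $z$, invertible constant matrices $S_i$ and $T$, and the vector $\theta\in\mathbb C^r$ of coefficients of all $\Phi_v$ and $B_i$.

This map is dominant. Indeed, let the rows of $E_u$ be a basis adapted to the flag $A_u$. By (1), $E_{v^-}=\Phi_vE_v$ and $E_i=B_iE_{i^-}$ for *constant* admissible matrices. So the given generic $H$ has the form (8), with $T=E_o$. This also shows that a generic $\Phi_v$ has an invertible leading matrix.

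By Lemma 3, almost every $H$ has the form (8) with Diophantine parameters. Only countably many rational level vectors need be considered, so one null set covers all cases. The linear algebra below is over $\mathbb F=\mathbb Q(\theta)$, over which $z$ is transcendental.

**Step 3: encoding.** For each $(i,\mathcal S)$ in (2), we claim that the map
$$(y_u)_{u\in\mathcal S}\longmapsto\Big((y_{v^-}-\Phi_vy_v)_{v\in\mathcal S\setminus o},\ B_iy_{i^-}\Big),\qquad y_u\in\mathcal P(a_u),\tag{9}$$
is onto $\bigoplus_v\mathcal P(a_{v^-})\oplus\mathcal P(a_i)$. The last component is omitted when there is no receiver.

First replace $y_{v^-}$ in component $v$ by $\Theta_vy_{v^-}$, with $\Theta_v$ a generic admissible square matrix. Given a set of sinks, take as threshold of each component the largest level it uses there, or $-1$ if it uses none. Its capacity is at most $n$ times the left side of (2). Its neighbours have capacity $n$ times the right side. By Lemma 2 the modified map is onto.

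Admissible square matrices form a finite-dimensional algebra, so a generic $\Theta_v$ has an admissible inverse. Multiplying component $v$ by this inverse shows that (9) is onto for one choice of matrices, and hence for the generic choice.

Fix a complement $\mathcal W_v$ of $\Phi_v\mathcal P(a_v)$ in $\mathcal P(a_{v^-})$. By (4) it has dimension $nd_v$. Every $y=y_o\in\mathcal P(a_o)$ determines $b_v\in\mathcal W_v$ and $y_v\in\mathcal P(a_v)$ recursively through
$$y_{v^-}=b_v+\Phi_vy_v.\tag{10}$$
By (9), the coordinates of all the $b_v$ are independent linear forms in $y$. Extend them to a coordinate system $s$ on $\mathcal P(a_o)$. The coordinates of $b_v$ will carry $W_v$, and the additional coordinates will be random.

**Step 4: decoding.** Fix a receiver $i$, and write $a=a_{i^-}$, $\Pi=\Pi_{i^-}$ and $B=B_i$. We claim that, as spaces of row vectors,
$$\mathcal P(n-a)=\mathcal P(n-a_o)\,\Pi+\mathcal P(n-a_i)\,B.\tag{11}$$

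This is trivial if $i^-=o$. Otherwise take sources $\pi_l\in\mathcal P(n-a_{v_l})$ for $0\le l<k$, and $\sigma\in\mathcal P(n-a_i)$. Map them to
$$(\pi_{l-1}\Phi_{v_l}-\pi_l\Theta_l)_{1\le l<k},\qquad \pi_{k-1}\Phi_{v_k}+\sigma B .$$
Given a set of sinks, choose $t_l$ just below the smallest level it uses in component $l$, or $t_l=1$ if it uses none. Then (3) is the condition of Lemma 2, so the map is onto. We remove $\Theta_l$ by taking $\pi_l\Theta_l$ as a new variable and absorbing $\Theta_l^{-1}$ into $\Phi_{v_{l+1}}$. Solving for targets whose first $k-1$ components vanish gives (11).

Identity (11) has two consequences.

*(a) The vector $B\Pi^{-1}y$ determines the $b_v$ on the path of $i$.* Suppose that $x=\Pi^{-1}y$ satisfies $Bx=0$. By (11), for every $\pi\in\mathcal P(n-a)$ there is $\gamma\in\mathcal P(n-a_o)$ with $\pi x=\gamma y\in\mathcal P_{n-1}$. Taking $\pi=e_j$ and $\pi=z^{n-a_j-1}e_j$ shows that $x\in\mathcal P(a)$. Thus $y\in\Pi\,\mathcal P(a)$, and (10) gives $b_v=0$ along the path.

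*(b) There is a nonsingular polynomial matrix $\Lambda$ such that $\Lambda B\Pi^{-1}y\in\mathcal P_n^{N_i}$ for all $y$.* The row $z^{n-a_{i,j}}e_jB$ lies in $\mathcal P(n+1-a)$. Since $\Pi$ has an invertible leading matrix, its top coefficients can be cancelled by a row in $\mathcal P(n+1-a_o)\Pi$. Applying (11) to the remainder gives
$$(z^{n-a_{i,j}}e_j-\sigma_j)B=\gamma_j\Pi,\qquad \sigma_j\in\mathcal P(n-a_i),\quad\gamma_j\in\mathcal P(n+1-a_o).$$
Let $\Lambda$ have rows $z^{n-a_{i,j}}e_j-\sigma_j$. In each column the diagonal entry has strictly the largest degree, so $\det\Lambda\ne0$. The entries of $\Lambda B\Pi^{-1}y$ are $\gamma_jy\in\mathcal P_n$.

**Step 5: alignment.** Let each coordinate of $s$ be an integer polynomial in $\theta$, of degree less than $m$ in each variable, with coefficients in $\{0,\dots,Q-1\}$. Transmit
$$X=c_0\sqrt P\,Q^{-1}\,T^{-1}y(z),$$
where the constant $c_0$ enforces the power constraint. Receiver $i$ multiplies its output by $\Lambda(z)S_i^{-1}$ and by a common denominator in $\mathbb Z[\theta]$.

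By (b), each noiseless coordinate is then $c_0\sqrt P/Q$ times an integer combination, with coefficients $O(Q)$, of
$$D=n(m+c)^r$$
monomials in $(z,\theta)$. The constant $c$ does not depend on $m$. Take $Q=\lfloor P^{1/(D+3)}\rfloor$. Distinct combinations are at distance at least a constant times $Q^{1/2}$. So the receiver identifies the combination with error probability $\eta=\eta(P)\to0$, and by (a) it recovers its symbols.

Protect each message with a Gilbert–Varshamov code of relative distance $3\eta$. Symbol errors occur only on independent noise events, so the block error probability vanishes as $L\to\infty$. The rate loss is $o(\log P)$. Message $v$ obtains $nd_vm^r/(D+3)$ d.o.f., which tends to $d_v$ as $m\to\infty$.

### C. Equivocation analysis

Choose the additional coordinates of $s$ independently and uniformly at each channel use. Fix a constraint $(i,\mathcal S)$. Let $O=B_iy_{i^-}$, which has $\alpha=nh_i(1)$ coefficients. By (10), the noiseless output is a function of $O$ and the symbols of $W_{[i]}$. The leakage is therefore at most $H(O^L)-H(O^L\mid W_{\mathcal S})$.

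Clearing denominators, and enlarging $c$ if necessary, we get
$$H(O^L)\le L\alpha(m+c)^r\big(\log Q+O(1)\big).\tag{12}$$

By (9), the coefficients of $O$ and the coordinates of the $b_v$, $v\in\mathcal S$, are independent forms. So $s$ splits as $(s',s'')$, where $s'$ has $\alpha$ coordinates, $s''$ includes all coordinates that carry $W_{\mathcal S}$, and $(O,s'')$ determines $s'$. Hence
$$H(O^L\mid W_{\mathcal S})\ge H(s^L)-H(s''^L)\ge L\alpha m^r\log Q-L\cdot o(\log P).$$
The pre-log of the leakage is at most $\alpha\big((m+c)^r-m^r\big)/D$, which tends to zero as $m\to\infty$.

### D. Converse

Take the flags of Lemma 1. The variable $\mathbb C^M$ determines every message, so (7) gives (4).

*Proof of (2).* For $u\in\mathcal S$ put $C_u=A_u(t_u^*)$. Let $\Omega_u$ consist of the messages of $\mathcal S$ strictly below $u$, together with $R_i$ if the receiver lies below $u$. Put $I_u=\mathsf I(C_u;\Omega_u\mid W_{[u]})$.

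The messages $W_{\mathcal S\setminus[i]}$ are independent of $R_i$, and $R_i$ determines $W_{[i]}$. So, given $W_{[u]}$, the groups $(W_v,\Omega_v)$ of the children $v\in\mathcal S$ of $u$ are independent of one another, and also of $R_i$ if $i^-=u$. Therefore
$$I_u\ge\sum_{v^-=u}\mathsf I(C_u;W_v,\Omega_v\mid W_{[u]})+\mathbf 1\{i^-=u\}\,\mathsf I(C_u;R_i\mid W_{[u]}).$$
Since $A_u(t_v)\subseteq C_u\cap C_v$, the term of child $v$ is at least
$$h_u(t_v)-\mathsf H(C_v\mid W_{[v]},\Omega_v)=h_u(t_v)-h_v(t_v^*)+I_v .$$
Since $A_i(t_i)\subseteq C_{i^-}\cap R_i$, the receiver's term is at least $h_i(t_i)$. Summing over $u$ and using $I_o\le h_o(t_o^*)$ gives (2).

*Proof of (3).* Write $\Delta_l=\Delta_{v_l}$ and $C_l=A_{v_l}(t_l)$. Put
$$F_0=A_o(t_1),\qquad F_l=A_{v_l}(\min(t_l,t_{l+1}))\ \ (0<l<k),\qquad F_k=A_i(t_k).$$
Then $F_{l-1}+F_l\subseteq C_l$. With $F'_l=F_0\cap\dots\cap F_l$, inequality (6) gives
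$$\Delta_0(F'_{l-1})+\Delta_l(F_l)\le\Delta_0(F'_l)+\Delta_l(C_l).$$
Summing over $l$ and using $F'_k\subseteq R_i$ yields
$$\sum_{l=0}^k\Delta_l(F_l)\le\sum_{l=1}^k\Delta_l(C_l)+\Delta_0(R_i).$$
Both $\Delta_k(R_i)-\Delta_0(R_i)$ and $\Delta_k(\mathbb C^M)-\Delta_0(\mathbb C^M)$ equal $\mathsf H(W_{[i]})$. By (7), the last display is therefore (3).

### E. Computing the region

An ordering of the levels admits nested flags for generic $H$ exactly when (8), restricted to constant admissible matrices, is dominant. This can be decided from the rank of its Jacobian. There are finitely many orderings, and for each one the closure of the set of vectors (4) is a computable rational polytope. The region is the union of these polytopes. Since it is convex, it is their convex hull. ∎

## VI. Proof of Theorem 2

### A. Converse

Use Lemma 1 with conditioning on $W_0$ alone. This gives a flag $A(t)$ on $\mathbb C^M$, and flags on the $R_i$ that are contained in $A(t)\cap R_i$. Let $t$ be uniform on $[0,1]$. Then
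$$\mathbb E\dim(A(t)\cap R_i)\ge N_i-\mathsf H(R_i\mid W_0)\ge d_0,$$
$$\mathbb E\dim A(t)=M-\mathsf H(\mathbb C^M\mid W_0)\le M-\sum_{i\ge1}d_i .$$
This proves the sum bound. The other bounds follow from $\mathsf H(R_i)\le N_i$.

### B. Achievability

Let $H$ be generic. After scaling $d$ down slightly, we may assume $d_0<\min_iN_i$ and $(1+\eta)\beta(d_0)+\sum_{i\ge1}d_i\le M$ for some $\eta>0$.

**Choice of flags.** Put $w(t)=1+\eta(1-t)$. For $\mu\in\mathbb R_+^K$ and $0\le t<1$, consider the submodular function
$$f_{\mu,t}(A)=w(t)\dim A-\sum_i\mu_i\dim(A\cap R_i).$$
As in Lemma 1, its largest minimizer $A(t)$ is increasing and right-continuous. Minimizers are closed under sums and intersections, so the minimizer is unique except at finitely many $t$. Set $A(t)=\mathbb C^M$ for $t\ge1$.

The function
$$\varphi(\mu)=d_0\sum_i\mu_i+\int_0^1\min_Af_{\mu,t}(A)\,dt$$
has partial derivatives $d_0-\int_0^1\dim(A(t)\cap R_i)\,dt$. It tends to $-\infty$ as $\|\mu\|\to\infty$, as the choice $A=\mathbb C^M$ shows. Fix a maximizer $\mu$. Then $\int_0^1\dim(A(t)\cap R_i)\,dt\ge d_0$, with equality if $\mu_i>0$. Comparing with a random subspace that attains $\beta$ gives
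$$\int_0^1\dim A(t)\,dt\le\varphi(\mu)\le(1+\eta)\beta(d_0).$$

Hence the levels of $A$ have sum $h\ge\sum_{i\ge1}d_i$. Give $R_i$ the flag $A(t)\cap R_i$. If $\mu_i>0$, its levels sum to $N_i-d_0$. If $\mu_i=0$, raise its levels within $[0,1]$ until they do.

**General position.** Let $A$ be a value of $A(t)$ with $0\le t<1$, and let $S$ be a set of receivers. We claim that *the images of the $R_i$, $i\in S$, in $\mathbb C^M/A$ are independent or spanning.*

The configurations $(A',(R'_i))$ with the same dimensions and intersection dimensions as $(A,(R_i))$ form an irreducible variety. Its projection to the tuples $(R_i')$ has a one-point fibre over $(R_i)$, because $A$ is a unique minimizer. So its dimension is at most that of the space of tuples. The configurations that violate the claim form a proper closed subset defined over $\mathbb Q$. The image of this subset has smaller dimension and misses the generic tuple. This proves the claim.

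If $\mu_i=0$, uniqueness also shows that $A$ is defined over the field generated by the other channel matrices. In that case $R_i\cap A=0$ or $R_i+A=\mathbb C^M$.

**The cuts.** Take the levels of the flag $A(\cdot)$ as sources and the levels of the receivers in $S$ as sinks. Join each source to every sink of at least its level. We show that every cut has capacity at least
$$\min\Big(h,\ \sum_{i\in S}(N_i-d_0)\Big)\ge\sum_{i\in S}d_i.\tag{13}$$

This is clear if all sources are cut. Otherwise let $\tau$ be the smallest level of an uncut source. The cut contains all sources below $\tau$ and all sinks at or above $\tau$. The case $\tau=0$ is again clear. For $\tau>0$, let $A^-$ be the value of the flag just before $\tau$.

- Suppose the $R_i$, $i\in S$, span modulo $A^-$. Then they span modulo $A^-+A(t)$ for every $t$. Among levels that are at least $\tau$ and exceed $t$, there are thus at least as many sinks as sources. Integrating over $t\ge0$ shows that the cut is at least $h$.

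- Suppose they do not. Then they are independent modulo $A(t)$ for $0\le t<\tau$. Also, a receiver in $S$ with $\mu_i=0$ has no level below $\tau$. So there are at most as many sink levels as source levels in $(t,\tau)$. Integrating shows that the cut is at least the sum of all sink levels.

**The code.** Perturb the levels to rationals with the same ordering and a large denominator $n$, reducing $d$ slightly. Use (8) with all receivers attached to the root. By Lemma 2 and (13), the coefficients of $(B_iy)_{i\in S}$ have rank at least $n\sum_{i\in S}d_i$ for every $S$. Rado's theorem on independent transversals then selects $nd_i$ coefficients of each $B_iy$ that are jointly independent.

Take these as message coordinates in Step 5 of Section V-B, and call the resulting input $X_1$. As in (12), the entropy of $H_iX_1$ has pre-log at most $N_i-d_0$. Transmit $X_0+X_1$, where $X_0$ is independent, white and Gaussian with power proportional to $P$. Then
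$$I(X_0;Y_i)\ge N_i\log P-H(H_iX_1)-O(1)\ge(d_0-o(1))\log P .$$
With independent random codebooks, each receiver decodes $W_0$ from $X_0$, subtracts it, and decodes its private message. ∎

## VII. Proof of Theorem 3

By symmetry and convexity it suffices to consider $d_g=d$ for all $g$.

**Converse.** Take the flags of Theorem 1, and let $x$ be the largest receiver level. Inequality (3) with a negative threshold gives $x\le1-d$. For $t\ge x$, (1) gives $A_g(t)\supseteq A_o(t)+V_g$. So (4) implies $d\ge\int_x^1k_g(A_o(t))\,dt$. Averaging over $g$,
$$h_o(1)=\int_0^1\operatorname{codim}A_o(t)\,dt\le Mx+\kappa d .$$
With all thresholds equal to $1$, (2) gives $Gd\le h_o(1)$. Under mutual privacy it gives $Gd+x\le h_o(1)$. Together with $x\le1-d$, these are the two stated bounds.

**Achievability.** The function $(\kappa/G)\sum_gk_g(A)-\operatorname{codim}A$ is nonnegative and submodular. Its zeros therefore have a smallest member $A\ne\mathbb C^M$. Automorphisms of $\mathbb C$ act transitively on generic channels, so the numbers $k_g(A)$ are the same for all of them. Permuting the groups then shows that $k_g(A)=k$ does not depend on $g$, and $\operatorname{codim}A=\kappa k$.

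Let $d$ be the claimed value per group. Since $\kappa\le G$, we have $d\le1$. Put $x=1-d$ and $x'=x+d/k$. Give every receiver level $x$. Give the root level $x$ on $A$, and node $g$ level $x$ on $A+V_g$. Set all remaining levels to $x'$. Then (1) and (4) hold, and $h_o(1)=Mx+\kappa d$.

Inequality (3) is an equality for $t<x$. For $t\ge x$ it follows from $\bar h_g(t)\le\bar h_o(t)$.

For (2), note that $h_o(t)-h_g(t)$ is at most $0$ for $t<x'$ and equals $d$ for $t\ge x'$. If some $t_g\ge x'$, then (2) follows from $Gd\le h_o(1)$, or from $Gd+x\le h_o(1)$ under privacy. Otherwise, suppose the receiver, if any, belongs to group 1. Add the inequalities $h_o(t_1)\le h_o(t_o^*)$, $h_i(t_i)\le h_1(t_i)$, and $h_o(t_g)\le h_g(t_g)$ for $g\ne1$.

**Evaluation of $\kappa$.** If $J\ge M$, then $k_g(A)=\operatorname{codim}A$ and $\kappa=1$. Let $J<M$. The choice $A=0$ gives $\kappa\ge M/J$.

Put $G_0=M/\gcd(M,J)$, and choose $G_0$ coordinate subspaces of dimension $J$ that cover all coordinates equally often. Their orthogonal projections sum to $(G_0J/M)I$. The rank of a product of two orthogonal projections is at least its trace, so
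$$\frac1{G_0}\sum_gk_g(A)\ge\frac JM\operatorname{codim}A\qquad\text{for all }A.$$
The tuples for which this fails form a Zariski closed set, since Grassmannians are projective. So the inequality holds for generic tuples, and by averaging it holds for every $G\ge G_0$. Thus $\kappa=M/J$. ∎

With $J=N$, the same inequality gives $\beta(d_0)\geq Md_0/N$ in the case mentioned after Theorem 2. Equality is attained by taking $A=\mathbb C^M$ with probability $d_0/N$ and $A=0$ otherwise.

## VIII. Proof of Theorem 4

Write $e=N_E$. In our scheme the messages are carried by the residues of many linear forms in a Gaussian input.

### A. Alignment over a division ring

Assume that the coordinates of $d$ are positive rationals and that (5) holds with slack $\gamma>0$. Fix $\epsilon>0$.

Write the first $N$ rows of $H_i$ as $\sum_{k=1}^pF_{ik}T_k$, with $F_{ik}\in\mathbb C^{N\times N}$ and $T_k\in\mathbb C^{N\times M}$, and leave the other rows free. This parametrization is dominant because $pN\ge M$. By Lemma 3 we may take all its parameters to be Diophantine.

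We use Amitsur's theorem [18], [19]: *the ring generated by $N\times N$ matrices with algebraically independent entries is contained in a division ring $\mathbb D$ of $N\times N$ matrices over the field generated by those entries.*

Let $\mathcal A_m$ be the integer span of the words of length at most $m$ in the $F_{ik}$. Its rank $\ell_m$ grows at most polynomially, since the entries of a word are commutative polynomials of degree at most $m$. Fix $m$ with $\ell_{m-1}\ge(1-\epsilon)\ell_m$. Put $\ell=\ell_m$, and fix an integer basis $a_1,\dots,a_\ell$ of $\mathcal A_m$.

Take a large, sufficiently divisible $n$, and let $Q=\lfloor P^{1/n}\rfloor$. We define row vectors in $\mathbb C^M$, called *frequencies*, in blocks:

- There are $nd_0/\ell$ common blocks. Block $b$ has a vector $\xi_b\in\mathbb C^N$ and the $p\ell$ frequencies $\xi_ba_jT_k$.
- Receiver $i$ has $nd_i$ private blocks. Block $b$ has a vector $\xi_b\in\mathbb C^{N_i}$ and the single frequency $\xi_bH_i$.

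List the frequencies as $\omega_1,\dots,\omega_\nu$. For $q\in\mathbb Z^\nu$ write
$$\omega(q)=\sum_kq_k\omega_k=\sum_b\xi_bA_b(q),$$
where the matrix $A_b(q)$ depends only on the coordinates of $q$ in block $b$.

**Lemma 4.** *For large $n$ and all sufficiently large $P$, there are vectors $\xi_b$ of norm at most one with the following property. For every subspace $E$ of dimension $e$, at most $P^\epsilon$ integer vectors $q\in[-Q,Q]^\nu$ satisfy $\operatorname{dist}(\omega(q),E)\le Q^2P^{-1/2}$.*

*Proof.* Choose the $\xi_b$ independently and uniformly in their unit balls. Below, $C$ denotes constants independent of $n$ and $P$. Factors that depend on $n$ but not on $P$ are absorbed in $Q^C$.

*One vector.* Let $q\in[-2Q,2Q]^\nu$ be nonzero. Each common block gives a row $(\sum_jq_{b,j,k}\,a_j)_k\in\mathbb D^p$. Let $S$ be the set of receivers with a nonzero private coordinate, and include the rows $(F_{i1},\dots,F_{ip})$ for $i\in S$. Let $V\subseteq\mathbb D^p$ be the left span of all these rows, and let $s\ge1$ be its dimension.

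By Gaussian elimination over $\mathbb D$, these rows form a complex matrix of rank $sN$. The $T_k$ and the remaining channel rows are generic over the $F_{ik}$. Hence the stacked matrices $A_b(q)$ have rank
$$\varrho=\min\Big(M,\ sN+\sum_{i\in S}(N_i-N)\Big).$$
This rank is attained on a set $\mathcal B(q)$ of at most $p+K$ blocks, on each of which $q$ is nonzero.

A nonzero minor of order $\varrho$ is an integer polynomial in the parameters, of bounded degree and with coefficients at most $Q^C$. By the Diophantine property its modulus is at least $Q^{-C}$. So $\varrho$ singular values are at least $Q^{-C}$. At least $\varrho-e$ of them remain so after projection onto $E^\perp$. Thus, for fixed $E$ and given the $\xi_b$ outside $\mathcal B(q)$,
$$\Pr\big\{\operatorname{dist}(\omega(q),E)\le4Q^2P^{-1/2}\big\}\le\pi(q):=Q^CP^{-(\varrho-e)}.\tag{14}$$

*Summing over vectors.* There are at most $Q^C$ possibilities for $V$. Some projection onto $s$ coordinates is injective on $V$, so given $V$ each common block has at most $(5Q)^{s\ell}$ values. The number of vectors $q$ with given $(s,S)$ is therefore at most $Q^CP^{sd_0+\sum_Sd_i}$. We claim that
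$$sd_0+\sum_{i\in S}d_i\le\varrho-e-\gamma.$$
If $\varrho=M$, this follows from the sum bound in (5). Otherwise $s<p$. Then $|S|\le s$, because any $p$ or fewer of the rows $(F_{ik})_k$ are independent. The individual bounds in (5) now give $sd_0+\sum_Sd_i\le\varrho-s(e+\gamma)$. Consequently, for large $n$,
$$\sum_{q\ne0}\pi(q)\le Q^CP^{-\gamma}\le P^{-\gamma/2}.$$

*All subspaces.* Fix an integer $k>2M^2/\gamma$. Take a $P^{-1/2}$-net of the subspaces $E$, in the operator norm of their projections, with at most $P^{M^2}$ members.

Suppose some $E$ has more than $(3Q)^{k(p+K)p\ell}$ vectors $q$ as in the statement. Since $\|\omega(q)\|\le Q^2$, their differences satisfy the event in (14) for one member of the net. By the pigeonhole principle there are nonzero differences $q^1,\dots,q^k$ such that $q^l$ vanishes on $\mathcal B(q^1)\cup\dots\cup\mathcal B(q^{l-1})$.

For a fixed such sequence, integrate first over the $\xi_b$ in $\mathcal B(q^1)$, then over those in $\mathcal B(q^2)$, and so on. All $k$ events hold with probability at most $\prod_l\pi(q^l)$. The union bound over sequences and over the net is at most $P^{M^2-k\gamma/2}<1$. Finally, $(3Q)^{k(p+K)p\ell}\le P^\epsilon$ for large $n$. ∎

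### B. The code

Fix frequencies as in Lemma 4. For $X\sim\mathcal{CN}(0,PI)$, let $U\in\mathbb Z_Q^\nu$ have entries $\lfloor\operatorname{Re}\omega_kX\rfloor\bmod Q$. We claim that, for every $u$, every $\tilde H$ of rank at most $e$ and every value of $\tilde HX$,
$$\Pr\{U=u\mid\tilde HX\}\le P^{2\epsilon}Q^{-\nu}.\tag{15}$$

We may assume that the row space $E$ of $\tilde H$ has dimension $e$. The indicator of an arc of length $1/Q$ in $\mathbb R/\mathbb Z$ is bounded above by a shifted and scaled Fejér kernel, which has degree less than $Q$ and coefficients of modulus at most $3/Q$. Multiply these bounds for the $\nu$ phases $\operatorname{Re}(\omega_kX)/Q$ and use the Gaussian characteristic function. The probability in (15) is at most
$$(3/Q)^\nu\sum_{q\in[-Q,Q]^\nu}\exp\!\big(-\pi^2P\operatorname{dist}(\omega(q),E)^2/Q^2\big).$$
By Lemma 4, all but $P^\epsilon$ terms are at most $\exp(-\pi^2Q^2)$. This proves (15) for large $P$.

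Call $u$ *good* if $\Pr\{U=u\}\ge Q^{-\nu}/2$. The good values have total probability at least $1/2$, so by (15) there are at least $Q^\nu P^{-2\epsilon}/2$ of them. We use them as an input alphabet. To send $u$, the transmitter draws $X$ from the Gaussian law conditioned on $U=u$. This needs power $O(P\log P)$, which does not affect the d.o.f.

Now let $U$ be uniform on the good values. Split it as $(U_0,U_1,\dots,U_K)$ according to the common and private blocks. Every subcollection of these parts has entropy within $\delta=2\epsilon\log P+1$ of its maximum.

Receiver $i$ observes the forms of its private frequencies in noise of bounded variance. Hence
$$I(U_i;Y_i)\ge d_i\log P-\delta-O(1).$$

For $a\in\mathcal A_{m-1}$ and a common block $b$, the vector $\sum_k\xi_b(aF_{ik})T_k$ lies in $R_i$. It is also an integer combination of the frequencies of block $b$. As $a$ runs through a basis, we obtain $\ell_{m-1}$ independent integer forms per block, with coefficients that do not depend on $P$. The receiver knows their values at $U_0$ up to $O(1)$ bits. Hence
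$$I(U_0;Y_i)\ge(1-\epsilon)d_0\log P-\delta-O(1).$$

Apply Marton coding with one codebook for each $U_j$ and bins of rate $\delta+1$. The multivariate covering lemma [20, Ch. 8] gives a jointly typical choice from the bins if, for every subcollection $S$, the total bin rate exceeds $\sum_{j\in S}H(U_j)-H(U_S)$. This quantity is at most $\delta$. We use typical sequences that contain only good letters, and send a fixed good sequence if encoding fails. Receiver $i$ decodes the codewords $U_0^L$ and $U_i^L$ separately. Message $j$ obtains $d_j-O(\epsilon)$ d.o.f.

### C. Equivocation analysis

By (15) and Bayes' rule, the law of $\tilde HX$ given a good letter has density at most $2P^{2\epsilon}$ with respect to its Gaussian law. The inputs are independent given the letters. For every sequence of eavesdropper matrices, therefore,
$$I(W_0,\dots,W_K;\tilde Y^L)\le I(U^L;\tilde Y^L)\le L(2\epsilon\log P+1).$$

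### D. Converse

Use the notation of Section IV-A, with $0$ denoting the node of $W_0$. Every subspace $E$ of dimension at most $e$ is independent of the messages. Taking $E\subseteq R_i$ of dimension $e$ gives
$$d_0+d_i\le\mathsf H(R_i\mid E)\le N_i-e.$$
Also, for every $E\subseteq R_i$ of dimension at most $e$,
$$\Delta_0(R_i)-\Delta_0(E)=d_0+\dim(R_i/E)-\mathsf H(R_i\mid E)\ge d_0.\tag{16}$$

Let receivers $1,\dots,p$ have $N$ antennas. The sum $R_2+\dots+R_p$ is direct, and it meets $R_1$ in a subspace $E_1$ of dimension $pN-M\le e$. Choose $E_2\subseteq R_2$ of dimension $e$. Supermodularity and (16) give
$$\Delta_0(\mathbb C^M)\ge\sum_{i=1}^p\Delta_0(R_i)-\Delta_0(E_1)\ge p\,d_0+\Delta_0(E_2).$$
Consequently
$$\sum_{i\ge1}d_i\le\mathsf H(\mathbb C^M\mid W_0,E_2)=M-e-\Delta_0(\mathbb C^M)+\Delta_0(E_2)\le M-e-p\,d_0.\qquad∎$$

## IX. Conclusion

For almost every MIMO broadcast channel, the d.o.f. region of a hierarchical message set is determined by nested flags, and polynomial matrices attain it. This settles the cases of common and private messages, degraded message sets and finite-state compound channels, with or without mutual privacy. Against an unknown eavesdropper, alignment over a division ring gives the secrecy d.o.f. region for any number of receivers under the antenna condition of Theorem 4.

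The unknown-eavesdropper region remains open in general when that condition fails. Groups that overlap without being nested would impose relations among the polynomial matrices, and Lemma 2 would no longer apply. Our coding theorems also exclude a null set of channels and do not give a constant gap to capacity.
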